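\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\BC}{Cov}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperuniformity and rigidity of stable matchings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Match the lattice $\Z^d$ stably with a stationary determinantal or
Poisson process of intensity $\alpha>1$. Klatt, Last and Yogeshwaran
proved that the matching distance has an exponential tail, and that the
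matched points are number rigid and, if the kernel decays fast enough,
hyperuniform. We give a short proof of these results. The tail bound
comes from a deterministic counting argument. Hyperuniformity comes from
a Poincar\'e inequality, because a matched point that is deleted is
replaced by a single point nearby. The proof needs no decay of the
kernel and bounds the number variance by the surface order.
\end{abstract}

\section{Introduction}

The number of Poisson points in a window has a variance proportional to
the volume, and the points outside the window say nothing about it. For a
lattice, the variance is much smaller and the outside determines the
number. Klatt, Last and Yogeshwaran \cite{KLY} discovered that a stable
matching in the sense of Gale and Shapley \cite{GS} passes both lattice
features on to a thinning of the Poisson process, however small the
discarded fraction is. We give a simpler proof of their theorem.

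Let $\Psi$ be a stationary simple point process on $\R^d$ with finite
intensity $\alpha$. Let $\tau$ be the matching of $\Z^d$ with $\Psi$
obtained by repeatedly pairing off mutual nearest neighbours, and let
$\Psi^\tau$ be the set of matched points of $\Psi$. This process is
{\em hyperuniform} \cite{TS} if
\[
\lim_{r\to\infty} r^{-d}\BV\Psi^\tau(rW)=0
\]
for each compact convex set $W$ of positive volume. It is
{\em number rigid} \cite{GP} if, for each bounded Borel set $A$, the
number $\Psi^\tau(A)$ is almost surely a measurable function of
$\Psi^\tau\setminus A$. As in \cite{KLY}, kernels are Hermitian and
Poisson processes are counted among the determinantal processes.

For determinantal $\Psi$ with $\alpha>1$, the main result of \cite{KLY}
has three parts. The probability that $\|\tau(0)\|>r$ decays
exponentially in $r^d$ (Theorem~5.1 there). The process $\Psi^\tau$ is
hyperuniform under a decay condition on the kernel (Theorem~6.3). It is
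also number rigid (Theorem~7.2). We prove these statements as
Theorems~\ref{t:tail}, \ref{t:hyp} and \ref{t:rigdpp}. In the second one
we drop the condition on the kernel and obtain
$\BV\Psi^\tau(rW)=O(r^{d-1})$, a rate stated in
\cite[Remark~8.3]{KLY} for the Poisson case.

The proof in \cite{KLY} is the only one known to us. It first uses
ergodicity and mass transport to show that all lattice points are
matched. The tail bound is then derived from stopping sets, the decisive
boxes of Hoffman, Holroyd and Peres \cite{HHP}, and the concentration
inequality of Pemantle and Peres \cite{PP}. Hyperuniformity is obtained
from an expansion of the variance and the mixing estimate of \cite{PDL}.
The later criteria for general transports in \cite{KLLY} also ask for
mixing, now of the displacements. See \cite{LK,LR} for further work on
transports and hyperuniformity.

Two observations replace these tools. First, the tail bound has a
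deterministic cause. If the points of $\Psi$ are in surplus in the balls
near the origin, at a bounded number of scales comparable to $r$, then
every stable matching gives the origin a partner within distance $r$.
This takes one double counting argument, after which Chernoff's bound
suffices. Second, deleting a matched point exchanges it for one other
point nearby. Only deletions close to the boundary of a window can
therefore change the number of matched points in it, and a Poincar\'e
inequality turns this into the variance bound. For the Poisson process
this inequality is classical. For determinantal processes we prove it in
a few lines from the standard description of their law. From \cite{KLY}
we keep the first moment bound on descending chains, and the idea of
proving rigidity by the Borel--Cantelli lemma and a count.

Section~\ref{s:stable} describes how a stable matching reacts to the
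deletion of points. Sections~\ref{s:tail}, \ref{s:hyp} and \ref{s:rig}
prove the tail bound, hyperuniformity and rigidity. We also recover the
two conditional criteria for general stationary processes,
\cite[Theorems~6.1 and 7.1]{KLY}, as Theorems~\ref{t:mix} and
\ref{t:rig}. Section~\ref{s:concl} treats the stationarized lattice. The
appendix lists the facts we use about determinantal processes and proves
the Poincar\'e inequality.

Throughout, $B(x,r)$ is the closed ball with centre $x$ and radius $r$,
$B_r:=B(0,r)$, and $v(r)$ is its volume. We write
$\mu_0(B):=\card(\Z^d\cap B)$, so that
\begin{equation}\label{e:count}
\mu_0(B(x,r))\le v(r+\sqrt d).
\end{equation}
The letter $C$ denotes positive constants that may depend on $d$,
$\alpha$ and $W$.

\section{Stable matchings and deleted points}\label{s:stable}

Let $\varphi,\psi\subset\R^d$ be disjoint and locally finite. We assume
that there are {\em no ties}, meaning that no point of one set is
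equidistant from two points of the other. For a partial matching
$\sigma$ of $(\varphi,\psi)$, let $\ell_\sigma(z):=\|\sigma(z)-z\|$,
with $\sigma(z):=\infty$ and $\ell_\sigma(z):=\infty$ for unmatched $z$.
A pair $(p,x)\in\varphi\times\psi$ is {\em unstable} if
$\|p-x\|<\min\{\ell_\sigma(p),\ell_\sigma(x)\}$, and $\sigma$ is
{\em stable} if it has no such pair. A {\em descending chain} is a
sequence of distinct points, taken alternately from the two sets, whose
steps have strictly decreasing lengths.

We recall the algorithm of \cite{HPPS}. In each round, match and remove
all pairs in which each point is the unique nearest neighbour of the
other among the remaining points of its set. Call the result
$\tau(\varphi,\psi,\cdot)$. Both points of an unstable pair must remain
unmatched, since the first of them to be removed would receive a partner
at least as close as the other. So the result is stable if all of
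$\varphi$ or all of $\psi$ is matched. Otherwise, local finiteness shows
that no two unmatched points are mutual nearest neighbours among the
unmatched points. Passing repeatedly to the nearest unmatched point of
the other set then gives an infinite descending chain. Hence the result
is stable if there is no such chain, and in particular if $\varphi$ is
finite.

Now let $\sigma$ and $\sigma'$ be stable matchings of $(\varphi,\psi)$
and $(\varphi',\psi')$, where $\varphi'\subset\varphi$ and
$\psi'\subset\psi$. The points missing from $\varphi'\cup\psi'$ are
called {\em deleted}. Let $G$ be the graph whose edges are the pairs
matched by exactly one of $\sigma,\sigma'$. Its degrees are at most two,
and
\begin{equation}\label{e:descent}
\text{each edge of $G$ with no deleted endpoint meets a shorter edge of $G$.}
\end{equation}
Indeed, such an edge belongs to one of the matchings and would otherwise
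be an unstable pair for the other.

We need two consequences. The first is a form of \cite[Lemma~4.2]{KLY};
see also \cite[Proposition~2.2]{HMP}. The second describes what is known
in economics as a vacancy chain \cite{BRR}. For $p\in\varphi$, let
$\rad(p,b)$ be the supremum of the distances from $p$ reached by
descending chains in $(\varphi,\psi)$ that start at $p$ with a step of
length at most $b$.

\begin{lemma}\label{l:local}
Let $p\in\varphi$ be matched by $\sigma$, and let
$\rad(p,\ell_\sigma(p))\le s<\infty$. If no point of $B(p,s)$ is
deleted, then $\sigma'(p)=\sigma(p)$.
\end{lemma}
\begin{proof}
Otherwise $\{p,\sigma(p)\}$ is an edge of $G$. Leave $p$ along its
shortest edge in $G$ and follow shorter and shorter edges for as long as
possible. This walk cannot return to $p$, so it is a descending chain
with first step at most $\ell_\sigma(p)$. It stays in $B(p,s)$, and
therefore stops without meeting a deleted point. This contradicts
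\eqref{e:descent}.
\end{proof}

\begin{lemma}\label{l:swap}
Let $\varphi'=\varphi$ be finite. If no point matched by $\sigma$ is
deleted, then $\sigma$ and $\sigma'$ match the same pairs. If exactly one
such point $x$ is deleted, then the edges of $G$ form a path that starts
at $x$ and has increasing step lengths. The set of matched points of
$\psi$ then loses $x$, gains the other end of the path if that end lies
in $\psi$, and is otherwise unchanged.
\end{lemma}
\begin{proof}
The graph $G$ has finitely many edges. By \eqref{e:descent}, each of them
is linked through shorter and shorter edges to an edge with a deleted
endpoint. In the first case there is no such edge. In the second case the
only one is $\{x,\sigma(x)\}$, and $x$ has degree one, so the edges form
a path as claimed. Its inner points are matched by both matchings, and
its edges alternate between them.
\end{proof}

For stationary $\Psi$, the sets $\Z^d$ and $\Psi$ are almost surely
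disjoint and without ties. Indeed, $\Psi$ avoids any fixed null set, and
the bisectors of pairs of points of $\Psi$ form a stationary null set,
which avoids $\Z^d$. We write $\tau:=\tau(\Z^d,\Psi,\cdot)$, and from now
on $\rad$ refers to $(\Z^d,\Psi)$. Put
\[
D_0(p):=\rad(p,\ell_\tau(p)),\quad p\in\Z^d,
\]
with $D_0(p):=\infty$ if $p$ is unmatched. If the {\em matching flower}
of $p$ defined in \cite[Section~4]{KLY} lies in $B(p,s)$, then
$D_0(p)\le s$.

\section{Tail bounds for the matching distance and chains}\label{s:tail}

In this section $\Psi$ is stationary and determinantal with intensity
$\alpha>1$.

\begin{theorem}\label{t:tail}
Almost surely, $\tau$ is the unique stable matching of $(\Z^d,\Psi)$.
Moreover, $\BP(\|\tau(0)\|>r)\le Ce^{-r^d/C}$ for all $r\ge0$.
\end{theorem}

The next lemma is the main step. It starts from a fact used in
\cite{HHP,HPPS,KLY}: a point with a distant partner forces the nearby
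points of the other set to be matched at short range. Comparing
successive scales is in the spirit of the power law bound in
\cite{HPPS}. Here the comparison is made for a fixed configuration.

\begin{lemma}\label{l:det}
For each $a>1$ there are $\delta\in(0,1/2]$ and $k\in\N$ with the
following property. Let $r\ge\delta^{-k}\sqrt d$ and $r_j:=\delta^jr$,
and suppose that
\[
\psi(B(q,r_j))\ge a\,v(r_j),\qquad q\in\Z^d\cap B_{4r},\quad 0\le j<k.
\]
If $0\in\varphi\subset\Z^d$, then $\ell_\sigma(0)\le r$ for every stable
matching $\sigma$ of $(\varphi,\psi)$.
\end{lemma}
\begin{proof}
Choose $\delta$ such that $\eta:=a-(1+2\delta)^d>0$, and then $k$ such
that $\eta(1+2^{-d}\eta)^{k-1}>4^d$. The sets
\[
L_j:=\{q\in\varphi:\|q\|\le4(r-r_j),\ \ell_\sigma(q)>r_j\},
\qquad 0\le j\le k,
\]
increase with $j$. We show that they grow geometrically.

Let $j<k$ and $q\in L_j$. By stability, each $x\in\psi\cap B(q,r_j)$ has
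$\ell_\sigma(x)\le r_j$. Those with $\ell_\sigma(x)\le r_{j+1}$ have
their partners in $B(q,r_j+r_{j+1})$. By \eqref{e:count} and
$r_{j+1}\ge\sqrt d$, there are at most $(1+2\delta)^dv(r_j)$ of them. The
partners of the others have norm at most $4r-2r_j\le4(r-r_{j+1})$. Thus
\begin{equation}\label{e:new}
\text{at least $\eta v(r_j)$ points of $\psi\cap B(q,r_j)$ are matched
into $L_{j+1}\setminus L_j$.}
\end{equation}
Sum this over $q\in L_j$. By \eqref{e:count}, each point of $\psi$ is
counted at most $2^dv(r_j)$ times, so that
\[
\card L_{j+1}\ge(1+2^{-d}\eta)\card L_j.
\]
If $\ell_\sigma(0)>r$, then $0\in L_0$, and \eqref{e:new} gives
$\card L_1\ge\eta v(r)$. Hence $\card L_k>4^dv(r)$ by the choice of $k$.
But \eqref{e:count} gives $\card L_k\le v(4r)=4^dv(r)$.
\end{proof}

Fix $a:=(1+\alpha)/2$ and the corresponding $\delta$ and $k$. For
$p\in\Z^d$, let $R(p)$ be the smallest integer $r\ge\delta^{-k}\sqrt d$
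such that
\[
\Psi(B(q,\delta^jr))\ge a\,v(\delta^jr)+1,
\qquad q\in\Z^d\cap B(p,4r),\quad 0\le j<k.
\]
For given $r$ there are at most $Cr^d$ conditions. By Chernoff's bound
\eqref{e:chernoff}, each fails with probability at most $Ce^{-r^d/C}$.
Therefore
\begin{equation}\label{e:Rtail}
\BP(R(p)>r)\le Ce^{-r^d/C},\quad r\ge0.
\end{equation}
The summand $1$ allows us to delete a point. If $\varphi\subset\Z^d$ and
$\sigma$ is a stable matching of $(\varphi,\Psi)$ or of
$(\varphi,\Psi\setminus\{x\})$ for some $x$, then Lemma~\ref{l:det} gives
\begin{equation}\label{e:apriori}
\ell_\sigma(p)\le R(p),\quad p\in\varphi.
\end{equation}

Put $D(p):=\rad(p,R(p))$. The following count is that of
\cite[Lemma~3.5 and Theorem~5.5]{KLY}, which builds on \cite{DL,LP13}.

\begin{lemma}\label{l:chain}
Almost surely $(\Z^d,\Psi)$ has no infinite descending chain. All moments
of $D(0)$ are finite.
\end{lemma}
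\begin{proof}
Let $b,n\in\N$ and consider descending chains
$(q_0,x_1,q_1,\dots,x_n,q_n)$ with $q_0=0$ and $\|x_1\|\le b$. There are
at most $\mu_0(B_{2b})^n$ choices for the lattice points. Given these,
the vectors $x_i-q_{i-1}$ lie in $B_b$ and have decreasing norms, which
confines $(x_1,\dots,x_n)$ to a set of volume $v(b)^n/n!$. By
\eqref{e:had}, the expected number of such chains is at most
\[
\big(\alpha\,\mu_0(B_{2b})\,v(b)\big)^n/n!\le(Cb^{2d}/n)^n.
\]
Letting $n\to\infty$ and using stationarity proves the first claim. If
there is no such chain, then $\rad(0,b)\le2nb$. The choice $n=b^{2d+1}$
thus gives
\[
\BP(D(0)>2b^{2d+2})\le\BP(R(0)>b)+(C/b)^{b^{2d+1}},
\]
and the second claim follows from \eqref{e:Rtail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
By Lemma~\ref{l:chain}, $\tau$ is stable. Now \eqref{e:apriori} and
\eqref{e:Rtail} give the tail bound. We also obtain
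$D_0(p)\le D(p)<\infty$, so Lemma~\ref{l:local}, with no point deleted,
gives uniqueness.
\end{proof}

\section{Hyperuniformity}\label{s:hyp}

Let $W$ be compact and convex, let $r\ge1$, and let $A$ be a translate of
$rW$. The boundary $\partial A$ can be covered by $Cr^{d-1}$ unit balls,
and hence
\begin{equation}\label{e:bdry}
\mu_0(\partial A+B_s)\le Cr^{d-1}(1+s)^d,\quad s\ge0.
\end{equation}

\subsection{Determinantal point processes}

\begin{theorem}\label{t:hyp}
Let $\Psi$ be stationary and determinantal with intensity $\alpha>1$.
Then $\BV\Psi^\tau(A)\le Cr^{d-1}$. In particular, $\Psi^\tau$ is
hyperuniform.
\end{theorem}
\begin{proof}
For a finite set $\varphi\subset\Z^d$, define
\begin{align*}
F_\varphi(\psi)&:=\card\{p\in\varphi:\tau(\varphi,\psi,p)\in A\},\\
\Gamma F_\varphi(\psi)&:=\sum_{x\in\psi}
\big(F_\varphi(\psi)-F_\varphi(\psi\setminus\{x\})\big)^2.
\end{align*}
By Lemma~\ref{l:swap}, both are at most $\card\varphi$ for
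$\psi\subset\Psi$. Once $B_n$ contains the balls $B(p,R(p))$,
$p\in\varphi$, both take the same values at $\Psi\cap B_n$ as at $\Psi$.
Indeed, by \eqref{e:apriori} the points outside $B_n$ are then unmatched,
even after one deletion. The Poincar\'e inequality
(Theorem~\ref{t:poincare}) and bounded convergence give
\begin{equation}\label{e:PI}
\BV F_\varphi(\Psi)\le\BE\,\Gamma F_\varphi(\Psi).
\end{equation}

Suppose that deleting $x\in\Psi$ changes $F_\varphi(\Psi)$. By
\eqref{e:apriori}, all of $\varphi$ is matched before and after the
deletion. The path in Lemma~\ref{l:swap} therefore has the form
$(x,\dots,p,y)$ with $p\in\varphi$ and $y\in\Psi$, and $y$ replaces $x$
among the matched points. So $F_\varphi$ changes by one, and exactly one
of $x,y$ lies in $A$. Both $(p,y)$ and the path from $p$ back to $x$ are
descending chains, and their first steps are at most $R(p)$ by
\eqref{e:apriori}. Hence $B(p,D(p))$ contains $x$ and $y$, and so it
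meets $\partial A$. This shows that
\[
\Gamma F_\varphi(\Psi)\le\sum_{p\in\Z^d}\Psi(B(p,D(p)))\,
\I\{p\in\partial A+B_{D(p)}\}.
\]
By \eqref{e:PI}, stationarity and \eqref{e:bdry},
\begin{equation}\label{e:finite}
\BV F_\varphi(\Psi)\le Cr^{d-1}\,
\BE\big[\Psi(B_{D(0)})(1+D(0))^d\big].
\end{equation}
We have $\BE\Psi(B_n)^2\le Cn^{2d}$ by \eqref{e:had}. By the
Cauchy--Schwarz inequality, the expectation in \eqref{e:finite} is at
most $C\sum_{n\ge1}n^{2d}\,\BP(D(0)\ge n-1)^{1/2}$, which is finite by
Lemma~\ref{l:chain}.

Finally, let $\varphi_n:=\Z^d\cap B_n$. By Lemma~\ref{l:local},
$\tau(\varphi_n,\Psi,p)=\tau(p)$ for $n\ge\|p\|+D(p)$. A point $p$ can be
matched into $A$ only if $B(p,R(p))$ meets $A$. By \eqref{e:Rtail} and
the Borel--Cantelli lemma, there are finitely many such $p$. Thus
$F_{\varphi_n}(\Psi)\to\Psi^\tau(A)$ almost surely. Since
$2\BV X=\BE(X-X')^2$ for an independent copy $X'$ of $X$, Fatou's lemma
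carries \eqref{e:finite} over to $\Psi^\tau(A)$.
\end{proof}

\subsection{Mixing point processes}

This subsection is not used elsewhere. It recovers
\cite[Theorem~6.1]{KLY} by a condensed form of the covariance argument
given there. Let $\alpha_u(s)$ be the supremum of
$|\BC(f(\Psi\cap B),g(\Psi\cap B'))|$ over $\{0,1\}$-valued $f,g$ and
Borel sets $B,B'$ of volume at most $u$ at distance at least $s$. Put
$m(w):=\|w\|^{\gamma d}\alpha_{\|w\|^{\gamma d}}(\|w\|)$, where
$\gamma\in(0,1]$.

\begin{theorem}\label{t:mix}
Let $\Psi$ be stationary. If $m(w)$ and $\BP(D_0(0)>\|w\|^\gamma)$ are
summable over $w\in\Z^d$, then $\Psi^\tau$ is hyperuniform.
\end{theorem}
\begin{proof}
The second assumption says that $\BE D_0(0)^{d/\gamma}<\infty$. In
particular all lattice points are matched, so $\tau$ is stable. With
$X_p:=\I\{\tau(p)\in A\}$ we have
\[
r^{-d}\BV\Psi^\tau(A)\le\sum_{w\in\Z^d}c_r(w),\qquad
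c_r(w):=r^{-d}\sum_{p\in\Z^d}|\BC(X_p,X_{p+w})|.
\]
In a covariance of indicators, replacing $X$ by another indicator $X'$
costs at most $\BP(X\ne X')$. Replacing $X_p$ by the constant
$\I\{p\in A\}$ gives
$c_r(w)\le r^{-d}\,\BE\mu_0(A\triangle(A-\tau(0)))$. This tends to $0$ as
$r\to\infty$, by \eqref{e:bdry} and bounded convergence.

It remains to dominate $c_r(w)$ for large $\|w\|$. Let
$s:=\varepsilon\|w\|^\gamma$ with a small fixed $\varepsilon>0$, and
replace each $X_p$ by
\[
X'_p:=\I\{\tau(\Z^d\cap B(p,s),\Psi\cap B(p,s),p)\in A\}.
\]
By Lemma~\ref{l:local}, $|X_p-X'_p|\le(X_p+X'_p)\I\{D_0(p)>s\}$. Since
each translate of $A$ has at most $Cr^d$ lattice points, stationarity
gives $\sum_p\BP(X_p\ne X'_p)\le Cr^d\,\BP(D_0(0)>s)$. Also $X'_p=0$
unless $p\in A+B_s$. Hence
\[
c_r(w)\le C\,\BP(D_0(0)>s)+C(1+s)^d\alpha_{v(s)}(\|w\|-2s).
\]
The first term is summable in $w$. For small $\varepsilon$ and large
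$\|w\|$, the second is at most $Cm(\lfloor w/2\rfloor)$, where we round
coordinatewise. So it is summable too, and dominated convergence applies.
\end{proof}

\section{Number rigidity}\label{s:rig}

The following criterion contains \cite[Theorem~7.1]{KLY}.

\begin{theorem}\label{t:rig}
Let $\Psi$ be stationary with $\BE D_0(0)^d<\infty$. Then $\Psi^\tau$ is
number rigid.
\end{theorem}

In the determinantal case $D_0(0)\le D(0)$, so Lemma~\ref{l:chain} yields
the last part of the main result.

\begin{theorem}\label{t:rigdpp}
Let $\Psi$ be stationary and determinantal with intensity $\alpha>1$.
Then $\Psi^\tau$ is number rigid.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:rig}]
All lattice points are matched, so $\tau$ is a stable matching of
$(\Z^d,\Psi)$ and hence of $(\Z^d,\Psi^\tau)$. Let $A$ be a bounded Borel
set, put $\xi:=\Psi^\tau\setminus A$, and define
\[
g(p):=\tau(\Z^d\cap B(p,\|p\|/2),\xi,p),\quad p\in\Z^d.
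\]
This guess for the partner of $p$ depends only on $\xi$. By the
Borel--Cantelli lemma, almost surely all but finitely many $p$ satisfy
$D_0(p)\le\|p\|/2$ and $B(p,\|p\|/2)\cap A=\emptyset$. Descending chains
in $(\Z^d,\Psi^\tau)$ are also chains in $(\Z^d,\Psi)$, so
Lemma~\ref{l:local} gives $g(p)=\tau(p)$ for these $p$. For large $n$,
the partners of the lattice points in $B_n$ are therefore exactly the
points of $\Psi^\tau\cap A$ and of $\xi\setminus\{g(p):\|p\|>n\}$. Thus
\[
\Psi^\tau(A)=\lim_{n\to\infty}
\Big(\mu_0(B_n)-\card\big(\xi\setminus\{g(p):\|p\|>n\}\big)\Big),
\]
and the right-hand side is a measurable function of $\xi$.
\end{proof}

\section{Concluding remarks}\label{s:concl}

Let $\Psi$ be as in Theorem~\ref{t:hyp} and let $\Phi:=\Z^d+U$, where $U$
is uniform on $[0,1)^d$ and independent of $\Psi$. It was conjectured in
\cite[Section~11]{KLY} that the points matched with $\Phi$ are
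hyperuniform with respect to balls. This follows at once. These points
have the law of $\Psi^\tau+U$. Given $U$, their number in $B_r$ has
variance at most $Cr^{d-1}$ and mean
$\int\Phi(B_r-y)\,\BP(\tau(0)\in dy)$. By Jensen's inequality, the
variance of this mean is at most $\BV\Phi(B_r)$, which is $O(r^{d-1})$ by
\cite{KR}. So the total variance is $O(r^{d-1})$.

We have not revisited the further results of \cite{KLY} on added points,
the pair correlation function and one-sided matchings.

\section{Appendix: Facts on determinantal processes}\label{s:app}

Let $K$ be a Hermitian kernel whose integral operator is locally of trace
class with spectrum in $[0,1]$. The determinantal process $\Psi$ with
kernel $K$ has correlation functions
$\rho_n(x_1,\dots,x_n)=\det(K(x_i,x_j))_{i,j\le n}$. If it is stationary
with intensity $\alpha$, then Hadamard's inequality gives
\begin{equation}\label{e:had}
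\rho_n\le\alpha^n.
\end{equation}
On a ball $B$ we have
$K(x,y)=\sum_j\theta_je_j(x)\overline{e_j(y)}$, with orthonormal
$e_j\in L^2(B)$ and summable $\theta_j\in[0,1]$. We use two standard
facts; see \cite[Lemma~4.5.1 and Theorem~4.5.3]{HKPV}.
\begin{enumerate}
\item[(i)] If $u_1,\dots,u_n$ are orthonormal, then the coordinates of a
random vector with density $|\det(u_j(x_i))|^2/n!$ form the determinantal
process with kernel $\sum_{j\le n}u_j(x)\overline{u_j(y)}$.
\item[(ii)] The process with kernel
$\sum_j\theta_je_j(x)\overline{e_j(y)}$ is obtained by drawing
independent Bernoulli variables $I_j$ with means $\theta_j$ and then the
process with kernel $\sum_jI_je_j(x)\overline{e_j(y)}$.
\end{enumerate}
In particular $\Psi(B)$ has the law of $\sum_jI_j$, and Chernoff's bound
gives
\begin{equation}\label{e:chernoff}
\BP\big(\Psi(B_r)\le(1-\varepsilon)\alpha v(r)\big)
\le e^{-\varepsilon^2\alpha v(r)/2},\quad 0<\varepsilon<1.
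\end{equation}
Both \eqref{e:had} and \eqref{e:chernoff} hold for the Poisson process as
well.

On finite ground sets, the next inequality follows from the spectral gap
of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}; see also \cite{HS}.
We prove it directly, by applying the projection proof of the
Efron--Stein inequality \cite{ES} to a determinant. The dilation of the
kernel to a projection is standard \cite{Lyons}.

\begin{theorem}\label{t:poincare}
Let $\xi$ be the restriction of a determinantal or Poisson process to a
ball $B$, and let $F$ be a bounded measurable real function of finite
subsets of $B$. Then
\[
\BV F(\xi)\le\BE\,\Gamma F(\xi),\qquad\text{where}\quad
\Gamma F(\xi):=\sum_{x\in\xi}\big(F(\xi)-F(\xi\setminus\{x\})\big)^2.
\]
\end{theorem}
\begin{proof}
For a Poisson process with intensity $\alpha$, the classical Poincar\'e
inequality bounds the variance by
$\alpha\int_B\BE(F(\xi\cup\{x\})-F(\xi))^2\,dx$, and this equals
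$\BE\,\Gamma F(\xi)$ by the Mecke equation; see
\cite[Theorems~18.7 and 4.1]{LP17}.

In the determinantal case, assume first that $\theta_j=0$ for $j>n$. Let
$E$ be $B$ together with $n$ extra atoms $o_1,\dots,o_n$ of mass one.
Extend the $e_j$ by zero. The functions
\[
u_j:=\sqrt{\theta_j}\,e_j+\sqrt{1-\theta_j}\,\I_{\{o_j\}},
\quad 1\le j\le n,
\]
are orthonormal in $L^2(E)$. Let $V$ be their span, let
$S(x):=\det(u_j(x_i))/\sqrt{n!}$ for $x\in E^n$, and let $X$ have density
$|S|^2$. By (i), the set $\{X_1,\dots,X_n\}\cap B$ has the law of $\xi$.
Put
\[
f(x):=F(\{x_1,\dots,x_n\}\cap B),\qquad
f_i(x):=F(\{x_l:l\ne i\}\cap B).
\]
Let $P_i$ act on $L^2(E^n)$ as the orthogonal projection onto $V$ in the
$i$-th variable. These projections commute, so
$1-P_1\cdots P_n\le\sum_i(1-P_i)$. The function $P_1\cdots P_n(fS)$ is an
antisymmetric element of $V^{\otimes n}$. As $\dim V=n$, it equals $cS$
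for a constant $c$. Since $f_i$ does not depend on $x_i$, we also have
$P_i(f_iS)=f_iS$. Therefore
\begin{align*}
\BV F(\xi)&\le\|(f-c)S\|_2^2=\|(1-P_1\cdots P_n)(fS)\|_2^2\\
&\le\sum_{i=1}^n\|(1-P_i)(fS)\|_2^2
\le\sum_{i=1}^n\|(f-f_i)S\|_2^2=\BE\,\Gamma F(\xi).
\end{align*}

In general, use (ii) and condition on the event
$H_n:=\{I_j=0\text{ for all }j>n\}$. The case just treated gives
$\BV(F(\xi)\mid H_n)\le\BE\,\Gamma F(\xi)/\BP(H_n)$. Since
$\BP(H_n)\to1$ and $F$ is bounded, the claim follows.
\end{proof}

\end{document}
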